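\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Rec}{\mathit{Rec}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Comp}{\mathcal{C}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\source}{\mathit{source}}
\newcommand{\target}{\mathit{target}}
\newcommand{\npc}{\mathit{npc}}
\newcommand{\afc}{\mathit{afc}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\ngl}{\mathit{ngl}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\goto}[1]{\xrightarrow{\,#1\,}}
\newcommand{\aconc}{\mathrel{\smile^{\!\bullet}}}
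\newcommand{\naconc}{\mathrel{\not\smile^{\!\bullet}}}

\title{Justness for GSOS Languages\\
\Large With an Exact Criterion for Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Glabbeek defined the completeness criterion of justness for CCS and its extensions with broadcast
communication and signals. He proved that it is feasible, that it can be obtained from static components,
and that it has a coinductive characterisation on concrete as well as abstract paths.
Here we define justness for a rule format that covers all De Simone and GSOS languages.
Feasibility and both coinductive characterisations hold for every GSOS language. The reduction to static
components does not, and we determine which shapes of rules guarantee it.
For transition systems in which a transition needs finitely many components and affects countably many,
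we replace the countable branching hypothesis of the feasibility theorem by a necessary and sufficient condition.
We also determine when justness is a notion of fairness, and find that for CCS it is one.
\end{abstract}

\section{Introduction}

A transition system lists the steps that a distributed system can take. To decide whether something good is
bound to happen, one must also know which sequences of steps count as complete runs. A rule that selects
these is a \emph{completeness criterion}. \emph{Justness} \cite{TR13,GH15,GH19} is the criterion that
forbids ignoring an enabled transition forever: unless the environment can block it, some transition that
interferes with it has to occur.

Van Glabbeek \cite{vG19} formalised justness for CCS and its extensions with broadcast communication and
signals, using a concurrency relation between transitions. His four theorems are the following.
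\begin{itemize}\setlength{\itemsep}{0pt}
\item[(A)] Justness is \emph{feasible}, meaning that every finite path extends to a just one, provided each
  state enables only countably many non-blocking transitions.
\item[(B)] The precise, \emph{dynamic}, concurrency relation and its \emph{static} approximation yield the same just paths.
\item[(C)] Justness is the largest family of predicates on paths that implies progress and is closed under
  suffixes and under decomposition into paths of subprocesses.
\item[(D)] The same holds for \emph{abstract} paths, which do not record how their transitions were derived.
\end{itemize}
The proofs of (B)--(D) are tied to the operators of these calculi, although \cite{vG19} expects the approach
to extend to many other process algebras. Since then justness has been defined for a calculus with ACP-style
communication \cite{BLW20}, and (A) has been adapted to Petri nets with countable markings \cite{vG23}.
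Justness has also been recast in terms of successor relations \cite{GHW21}, for which a De Simone format
with a congruence theorem is available \cite{GHW23}. To our knowledge, (A)--(D) have not been established for a rule format.

A first obstacle is that a concurrency relation need not suffice.

\begin{example}\label{ex:swap}
Ann and Ben sit at two desks. Either of them can write a page ($a$), and they can swap desks ($\tau$).
Model each by a constant $A$ with $A\goto{a}A$, and the office by an operator $f$ with rules
\[
\frac{x_1\goto{a}y_1}{f(x_1,x_2)\goto{a}f(y_1,x_2)}\qquad
\frac{x_2\goto{a}y_2}{f(x_1,x_2)\goto{a}f(x_1,y_2)}\qquad
f(x_1,x_2)\goto{\tau}f(x_2,x_1).
\]
The state $f(A,A)$ has three loops $l$, $r$ and $s$, one for each rule. On the path $(ls)^\omega$ both Ann
and Ben keep writing, so it ought to be just. On $(lss)^\omega$ one of them is always able to write and never
does, so it ought to be unjust. Yet the same state and the same transitions occur in every suffix of either
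path. Hence no concurrency relation tells them apart.
\end{example}

\paragraph{Languages}
We therefore follow subprocesses along a path. Each operational rule may mark one occurrence of each argument
in its target as the \emph{heir} of that argument. The resulting format covers the De Simone \cite{dS85} and
GSOS \cite{BIM95} languages, and admits recursion, signals and operators of any arity. On the calculi of
\cite{vG19} it yields the justness defined there. We settle each of (A)--(D) for this format, for every choice of heirs.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(A)] holds when each rule has countably many heirs, however many labels, rules and transitions there
  are (Theorem~\ref{thm:feasible}). It can fail with $\aleph_1$ heirs.
\item[(B)] holds when a graph read off from the rules has no walk of a certain kind. This is the weakest
  condition on that graph that suffices, in the sense of Theorem~\ref{thm:static}.
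\item[(C)] holds without any hypothesis (Theorem~\ref{thm:coinductive}).
\item[(D)] holds for every GSOS language, and for a class of languages with arbitrary sets of labels that includes
  those of \cite{vG19} (Theorem~\ref{thm:abstract}). It fails for some De Simone language with
  uncountably many labels.
\end{itemize}

\paragraph{Feasibility}
Result (A) is stated in \cite{vG19} for arbitrary transition systems, and we strengthen it at that level too.
When transitions need finitely many components and affect countably many, the demands that justness makes in
a state reduce to countably many finite sets of components, whatever the branching degree. Justness is feasible
if and only if each of these sets can be affected (Theorem~\ref{thm:kernel}). This has (A) as a special case.

\paragraph{Fairness}
It is left open in \cite[Section~4]{vG19} whether justness can be cast as fairness with respect to some
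collection of tasks. We show that it can be cast as weak fairness, or as strong fairness, exactly when it is
insensitive to finite prefixes (Theorem~\ref{thm:fair}). This is the case for all calculi of \cite{vG19}.

\paragraph{Reading guide}
Section~\ref{sec:LTSC} recalls the definition of justness. Sections~\ref{sec:feasibility}
and~\ref{sec:fairness} treat feasibility and fairness for transition systems. Section~\ref{sec:format}
introduces the rule format, and Section~\ref{sec:threads} defines justness for it.
Sections~\ref{sec:static}--\ref{sec:abstract} deal with (B), (A), (C) and (D), in that order.
Section~\ref{sec:conclusion} discusses related work and what remains open.

\section{Transition systems with a concurrency relation}\label{sec:LTSC}

The notions in this section are from \cite{vG19}, which builds on \cite{GH19}.
Fix sets $\Rec\subseteq\Act\subseteq\Lab$ of \emph{receptive actions}, \emph{actions} and \emph{labels}.
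A \emph{labelled transition system} (LTS) consists of sets $S$ of states and $\Tr$ of transitions, with maps
$\source,\target:\Tr\to S$ and $\ell:\Tr\to\Lab$. A transition is \emph{enabled} in its source.
Transitions with a label outside $\Act$ are \emph{indicators}. They are loops that record a fact about a
state, such as the emission of a signal. Let $\Tr^\circ$ and $\Tr^\bullet$ be the sets of transitions with
labels in $\Act$ and in $\Act\setminus\Rec$, respectively.

A \emph{path} is a sequence $s_0u_0s_1u_1\cdots$, infinite or ending in a state, in which each
$u_n\in\Tr^\circ$ leads from $s_n$ to $s_{n+1}$. Given a set $B$ of \emph{blocking} actions, with
$\Rec\subseteq B\subseteq\Act$, a transition is \emph{non-blocking} if its label is in $\Act\setminus B$.

\begin{definition}
An \emph{LTS with concurrency} (LTSC) is an LTS with a relation ${\aconc}\subseteq\Tr^\bullet\times\Tr$
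such that, for all $t\in\Tr^\bullet$,
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(1)] $t\naconc t$, and
\item[(2)] if $t\aconc v$ for all transitions $v$ on some path from $\source(t)$ to $s$, then $s$ enables a
  transition $u$ with $\ell(u)=\ell(t)$ and $t\naconc u$.
\end{itemize}
When $t\naconc u$ we say that $u$ \emph{interferes} with $t$.
\end{definition}

\begin{definition}\label{df:just}
A path in an LTSC is \emph{$B$-just} if each of its suffixes contains, for each non-blocking $t$ enabled in
the first state of that suffix, a transition that interferes with $t$. $B$-justness is \emph{feasible} if
every finite path is a prefix of a $B$-just path.
\end{definition}

\paragraph{Components}
An LTSC \emph{with components} comes with a set $\Comp$ and assigns to transitions their \emph{necessary}
components $\npc(t)\subseteq\Comp$ and their \emph{affected} components $\afc(u)\subseteq\Comp$, such that
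$t\aconc u$ iff $\npc(t)\cap\afc(u)=\emptyset$. By (1), $\npc(t)$ is never empty. A path \emph{affects} a set
$K\subseteq\Comp$ if $\afc(u)$ meets $K$ for one of its transitions $u$. Often (2) holds in a stronger form:
\begin{itemize}
\item[(3)] if a path from $\source(t)$ to $s$ does not affect $\npc(t)$, then $s$ enables a transition with
  the same label and the same necessary components as $t$.
\end{itemize}
The static components of CCS and its extensions satisfy (3) \cite[Section~7.2]{vG19}.

\section{Feasibility}\label{sec:feasibility}

Several of our proofs build a path in stages $0,1,2,\dots$ by means of an \emph{agenda}, a version of the
priority queue of \cite{GH19,vG19}. In each stage countably many \emph{jobs} may be added to the agenda, and at
most one job is served. Let $(m,j)$ stand for the $j$-th job added in stage $m$. Serve jobs according to an
enumeration of $\IN\times\IN$ that lists every pair infinitely often, skipping pairs that do not yet stand
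for a job. Then every job is served infinitely often.

Fix an LTSC with components and a set $B$. For a state $s$ let
\[\Fam_s:=\{\npc(t)\mid t\text{ is non-blocking and enabled in }s\},\qquad \Comp_s:=\textstyle\bigcup\Fam_s .\]
The LTSC is \emph{of finite type} if all sets $\npc(t)$ are finite and all sets $\afc(u)\cap\Comp_s$ are
countable. This puts no bound on the size of $\Fam_s$.

\begin{definition}
A \emph{kernel} of $s$ is a finite set $K\subseteq\Comp$ such that every countable set that meets all
members of $\Fam_s$ also meets $K$.
\end{definition}

Each finite member of $\Fam_s$ is a kernel, and each kernel contains a minimal one.

\begin{lemma}\label{lem:kernel}
A state has only countably many minimal kernels.
\end{lemma}
\begin{proof}
By the $\Delta$-system lemma \cite[Chapter~II]{Ku80}, an uncountable family of finite sets has an uncountable
subfamily in which any two distinct members have the same intersection $R$. Suppose there is such a subfamily of
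minimal kernels of $s$. Let $H$ be countable and meet all members of $\Fam_s$. Then $H$ meets every $K$ in
the subfamily. The sets $K\setminus R$ are pairwise disjoint, so $H$ misses one of them, and therefore meets
$R$. Thus $R$ is a kernel. It is a proper subset of some $K$, contradicting minimality.
\end{proof}

\begin{theorem}\label{thm:kernel}
For an LTSC of finite type the following are equivalent.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] $B$-justness is feasible.
\item[(ii)] For every state $s$ and kernel $K$ of $s$, every finite path from $s$ is a prefix of a finite path that affects $K$.
\end{itemize}
If (3) holds, they are also equivalent to:
\begin{itemize}
\item[(iii)] For every state $s$ and kernel $K$ of $s$, some finite path from $s$ affects $K$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Extend the given path to a $B$-just one. The components in $\Comp_s$ that it affects
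form a countable set that meets all members of $\Fam_s$, and hence meets $K$. So a finite prefix affects $K$.

(ii)$\Rightarrow$(i): Start from a given finite path. For the $n$-th state of the path built so far, and each
minimal kernel $K$ of that state, add a job $(n,K)$. By Lemma~\ref{lem:kernel} a stage adds countably many
jobs. Serve $(n,K)$ by extending the path, using (ii), so that its part from the $n$-th state onwards affects
$K$. The limit is $B$-just: if a non-blocking $t$ is enabled in its $n$-th state, then $\npc(t)$ contains a
minimal kernel $K$ of that state, and $(n,K)$ has been served.

Clearly (ii) implies (iii). Assume (3) and (iii). Let $K$ be a kernel of $s$, and $\pi$ a path from $s$ to $s'$
that does not affect $K$. It suffices to show that $K$ is a kernel of $s'$. Let $H_0$ be the countable set of
components in $\Comp_s$ affected by $\pi$. By (3), each member of $\Fam_s$ that misses $H_0$ belongs to
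$\Fam_{s'}$. So if a countable $H$ meets all members of $\Fam_{s'}$, then $H\cup H_0$ meets all members of
$\Fam_s$, and thus meets $K$. As $H_0$ misses $K$, the set $H$ meets $K$.
\end{proof}

To recover \cite[Theorem~1]{vG19}, equip an arbitrary LTSC with $\npc(t):=\{t\}$ and
$\afc(u):=\{t\mid t\naconc u\}$. If each state enables countably many non-blocking transitions, then each
$\Comp_s$ is countable and the LTSC is of finite type. Each kernel $K$ contains a member of $\Fam_s$, since
otherwise $\Comp_s\setminus K$ would meet them all. So (ii) follows from (2).

\begin{example}
Uncountably many cars $\alpha$ wait at a green light $L$. Each can drive off, by a transition that needs
$\{\alpha,L\}$ and affects $\{\alpha\}$. These transitions are pairwise concurrent, so neither Theorem~1 nor
Corollary~1 of \cite{vG19} applies. The only minimal kernel is $\{L\}$. Hence justness is infeasible if the
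light cannot change, and feasible if it can always turn red for good.
\end{example}

When no component is merely read, the criterion is that concurrency, rather than branching, be countable.

\begin{corollary}\label{cor:ccc}
Consider an LTSC of finite type that satisfies (3), with $\npc(t)\subseteq\afc(t)$ for all $t\in\Tr^\bullet$.
Then $B$-justness is feasible iff no $\Fam_s$ has uncountably many pairwise disjoint members.
\end{corollary}
\begin{proof}
If $\Fam_s$ has such members, then $\emptyset$ is a kernel, and no path affects it. Otherwise the union of a
maximal disjoint subfamily of $\Fam_s$ is countable and meets all members of $\Fam_s$. So each kernel of $s$
meets $\npc(t)$, and thus $\afc(t)$, for some $t$ enabled in $s$. This gives (iii).
\end{proof}

In the symmetric case this condition is sufficient for component sets of any size.

\begin{proposition}
Assume (3), and $\npc(t)=\afc(t)$ for all $t\in\Tr^\bullet$. If no $\Fam_s$ has uncountably many pairwise
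disjoint members, then $B$-justness is feasible.
\end{proposition}
\begin{proof}
While extending a given path, maintain a maximal disjoint subfamily $\mathcal R$ of $\Fam_s$, where $s$ is the
current state. Its members are jobs. To serve a job $X$ that is still in $\mathcal R$, execute a non-blocking
transition with $\npc(t)=X$, leading to $s'$. By (3), $\mathcal R\setminus\{X\}\subseteq\Fam_{s'}$. Enlarge this to a
maximal disjoint subfamily, which is the new $\mathcal R$.
If a non-blocking $t$ is enabled in the current state, then $\npc(t)$ meets some $X\in\mathcal R$. This $X$
stays in $\mathcal R$ until it is served, and the transition then executed interferes with $t$. Transitions
enabled earlier on the given path, and not interfered with there, reduce to this case by (3).
\end{proof}

Neither half of ``finite type'' can be dropped from Theorem~\ref{thm:kernel}. Moreover, for general LTSCs not
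even a finite bound on concurrency ensures feasibility.

\begin{example}\label{ex:cantor}
Let $S=\IN$. For each $n$ and each $\xi\in\{0,1\}^\IN$ take a non-blocking transition $(n,\xi)$ from $n$ to $n+1$,
all with the same label, and put
\[\npc(n,\xi):=\{(k,\xi(k))\mid k\in\IN\},\qquad\afc(n,\xi):=\{(n,\xi(n))\}.\]
Properties (1) and (3) hold, and no state enables three pairwise concurrent transitions. As $\Comp$ is
countable, (ii) follows from (2) as above, even if infinite kernels are admitted. Yet no path from state $0$ is just.
A finite path is not, and a path with transitions $(n,\xi_n)$ for $n\in\IN$ never interferes with $(0,\xi)$, where
$\xi(n):=1-\xi_n(n)$.

For the other half, take one state with non-blocking loops $t_\alpha$ for $\alpha<\omega_1$, where
$\npc(t_\alpha)=\{\alpha\}$ and $\afc(t_\alpha)=\omega_1$. Justness is feasible, although $\emptyset$ is a kernel.
\end{example}

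\section{Fairness}\label{sec:fairness}

Following \cite{GH19,vG19}, a \emph{task} is a set $T\subseteq\Tr^\circ$. It is \emph{$B$-enabled} in a state
if it contains a non-blocking transition enabled there, and it \emph{occurs} in a path if one of its members
does. Given a collection of tasks, a path is \emph{weakly $B$-fair} if for each suffix $\pi'$, each task that is
$B$-enabled in all states of $\pi'$ occurs in $\pi'$. It is \emph{strongly $B$-fair} if for each suffix $\pi'$, each
task that is $B$-enabled in some state of every suffix of $\pi'$ occurs in $\pi'$.

In \cite[Proposition~1]{vG19} tasks are given for which fairness implies justness. A refinement of
these tasks yields an equivalence.

\begin{theorem}\label{thm:fair}
For an LTSC and a set $B$ the following are equivalent.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] $B$-justness is weak $B$-fairness for some collection of tasks.
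\item[(ii)] $B$-justness is strong $B$-fairness for some collection of tasks.
\item[(iii)] Every path with a $B$-just suffix is $B$-just.
\end{itemize}
\end{theorem}
\begin{proof}
A path with a weakly or strongly fair suffix is fair in the same sense. So (i) and (ii) each imply (iii).

Assume (iii). For each non-blocking $t$, let $S_t$ be the set of states reachable from $\source(t)$ by a path
on which nothing interferes with $t$, and take the task
\[T_t:=\{u\in\Tr^\circ\mid\source(u)\in S_t\text{ and }t\naconc u\}.\]
By (2), $T_t$ is $B$-enabled exactly in the states of $S_t$.

Suppose $\pi$ is not strongly $B$-fair. Then it has a suffix $\pi'$ that starts in some $S_t$ and in which $T_t$
does not occur. By induction along $\pi'$, all its states lie in $S_t$ and none of its transitions interferes with
$t$. Prefix $\pi'$ with a path from $\source(t)$ as in the definition of $S_t$. The result is not $B$-just.
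By (iii) $\pi'$ is not $B$-just, and so neither is $\pi$. Thus $B$-justness implies strong $B$-fairness, which
implies weak $B$-fairness.

Finally, a path that is not $B$-just has a suffix that starts in the source of a non-blocking $t$ and never
interferes with $t$. This suffix stays within $S_t$ and avoids $T_t$. So the path is not weakly $B$-fair.
\end{proof}

Property (3) implies (iii), since it carries a transition that is never interfered with into every later
suffix. Hence for CCS and its extensions in \cite{vG19}, and for any $B$, one collection of tasks makes
$B$-justness, weak $B$-fairness and strong $B$-fairness coincide. The closest earlier result is that justness
agrees with \emph{fairness of events} in the absence of blocking actions \cite[Theorem~15.1]{GH19}.

\section{A rule format with heirs}\label{sec:format}

\subsection{Languages}

Each operator $f$ has a set of argument indices, of any cardinality; for an $n$-ary operator this is
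$\{1,\dots,n\}$. \emph{Terms} are finite or infinite trees built from operators and variables, and
\emph{processes} are terms without variables. A \emph{position} is a finite sequence of indices, and $P|_p$
is the subterm of $P$ at position $p$. The root position is $\varepsilon$. Two positions are
\emph{incomparable} if neither is a prefix of the other.

\begin{definition}\label{df:format}
A \emph{language} is given by a set of operators and a family of rules
\[\frac{\{x_i\goto{a_i}y_i\mid i\in I\}}{f(\vec x)\goto{a}T}\ (\varphi).\]
Here $\vec x$ has one variable $x_j$ for each argument $j$ of $f$, the set $I$ consists of arguments of $f$,
the $x_j$ and $y_i$ are all distinct, and $\varphi$ is an arbitrary condition on the process $f(\vec x)$.
The rule \emph{moves} $i$ if $i\in I$ and $a_i\in\Act$. The term $T$ may contain the $x_j$, and the $y_i$ for
moved $i$. If $a\notin\Act$, then no argument is moved and $T=f(\vec x)$. Each rule carries the following \emph{annotation}.
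\begin{itemize}\setlength{\itemsep}{0pt}
\item A finite set $N\subseteq I$ of \emph{necessary} premises. If $a\in\Act$ and $N\neq\emptyset$, the rule must move some $i\in N$.
\item If $a\in\Act$, a partial map $h$ from the arguments of $f$ to positions of $T$, such that $T|_{h(i)}$ is
  $y_i$ if $i$ is moved, and $x_i$ otherwise. We call $h(i)$ the \emph{heir} of $i$.
\end{itemize}
The LTS of a language has the processes as states and the well-founded derivations as transitions.
\end{definition}

The annotation is a modelling decision, and our theorems hold for every choice.
A De Simone rule \cite{dS85} has finitely many premises, at most one for each argument, and no argument occurs
twice in its target. Its \emph{canonical} annotation makes all premises necessary and all variable occurrences in the target heirs.

A GSOS language \cite{BIM95} has finitely many actions and operators of finite arity. Its rules may have
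negative premises, several premises for one argument, and repeated variables in the target. To fit such a rule in
Definition~\ref{df:format}, keep at most one positive premise for each argument, and make one copy of the rule
for each choice of derivations of the other positive premises. Substitute the targets of these derivations in $T$.
Let $\varphi$ say that their sources are the respective arguments and that the negative premises hold.
Up to naming, this leaves the derivations unchanged.

An agent identifier $A$ with body $P$ is treated as a unary operator applied to $P$; unfolding this yields an
infinite term. From $x\goto{a}y$ one infers $A(x)\goto{a}y$ if $a\in\Act$, and $A(x)\goto{a}A(x)$ otherwise.

\subsection{Descendants}

The nodes of a derivation $u$ correspond to positions of $\source(u)$. Write $u|_p$ for the subderivation at
$p$. We say that $u$ \emph{moves} $p$ if $u|_p$ exists and has its label in $\Act$. The moved positions are
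closed under prefixes, and each $u\in\Tr^\circ$ moves $\varepsilon$.

\begin{definition}
Let $u\in\Tr^\circ$ have a rule with heirs $h$ at its root. The \emph{descendant} $p/u$ of a position $p$ of
$\source(u)$ is given by $\varepsilon/u:=\varepsilon$ and
\[(iq)/u:=\begin{cases}h(i)\,\big(q/(u|_i)\big)&\text{if $u$ moves $i$,}\\ h(i)\,q&\text{otherwise.}\end{cases}\]
It is undefined when the right-hand side is.
\end{definition}

\begin{lemma}\label{lem:desc}
Let $u\in\Tr^\circ$, and let $pq$ be a position of $\source(u)$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $(pq)/u$ equals $(p/u)\big(q/(u|_p)\big)$ if $u$ moves $p$, and $(p/u)\,q$ otherwise. Either side is defined iff the other is.
\item[(b)] If $p/u$ is defined, then $\target(u)|_{p/u}$ is $\target(u|_p)$ if $u$ moves $p$, and $\source(u)|_p$ otherwise.
\item[(c)] Descendants of incomparable positions are incomparable.
\end{itemize}
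\end{lemma}
\begin{proof}
Parts (a) and (b) follow by induction on the length of $p$. For (c), apply (a) to the longest common prefix of the
two positions. If it is not moved, the claim is immediate. If it is moved, use that the heirs of different
arguments are different variable occurrences, and hence incomparable.
\end{proof}

\section{Justness for languages with heirs}\label{sec:threads}

A \emph{skeleton} $\sigma$ is a finite, nonempty, prefix-closed set of positions, with a label $\sigma(p)\in\Lab$
for each of them. Its \emph{label} is $\sigma(\varepsilon)$, and $\sigma|_p$ is its subtree at $p$.
The skeleton $\sk(t)$ of a transition $t$ consists of the nodes of $t$ that are reached from the root through
necessary premises, with their labels. It is finite by K\"onig's lemma. Its branches play the role of the
necessary synchrons of \cite{vG19}. By the condition on $N$, each $t\in\Tr^\circ$ moves a leaf of $\sk(t)$.

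A skeleton is \emph{enabled} in $P$ if it is the skeleton of a transition enabled in $P$. This can be checked
node by node. Say that $P$ \emph{supports} $\sigma$ at $p\in\sigma$ if the head operator of $P|_p$ has a
rule such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item its label is $\sigma(p)$, and its condition $\varphi$ holds of $P|_p$,
\item its necessary premises are the $i$ with $pi\in\sigma$, and these have the labels $\sigma(pi)$, and
\item for each other premise $i$, the process $P|_{pi}$ enables a transition labelled $a_i$.
\end{itemize}
By induction on $\sigma$, it is enabled in $P$ iff $P$ supports it at every node. We say that $\sigma$ is
\emph{offered} in $P$ if $P$ supports it at every node that is not a leaf.

\begin{definition}
Let $u\in\Tr^\circ$, let $\sigma$ be offered in $\source(u)$, and $\sigma'$ in $\target(u)$. Write
$\sigma\to_u\sigma'$ if each node of $\sigma$ has a descendant, which is a node of $\sigma'$ with the same label,
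and the leaves of $\sigma'$ are exactly the descendants of the leaves of $\sigma$.
Write $\sigma\leadsto_u\sigma'$ if moreover $\sigma$ and $\sigma'$ are enabled in these states and $u$ moves no leaf of $\sigma$.

A \emph{thread} of $\sigma_0$ along a path $P_0u_0P_1\cdots$ assigns to each $P_n$ a skeleton $\sigma_n$ enabled in it,
such that $\sigma_n\leadsto_{u_n}\sigma_{n+1}$ throughout. An \emph{open thread} is defined in the same way, with
``offered'' for ``enabled'' and $\to$ for $\leadsto$.
\end{definition}

All skeletons in a thread have the same label. A thread represents one possible transition that stays available,
while the components it stems from stay idle.

\begin{definition}\label{df:threadjust}
A path $\pi$ \emph{neglects} a label $a$ if some skeleton with label $a$ has a thread along some suffix of $\pi$.
Let $\ngl(\pi)$ be the set of neglected labels. For $B\subseteq\Lab$, the path is \emph{$B$-just} if $\ngl(\pi)\subseteq B$.
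\end{definition}

A tail of a thread is a thread. So all suffixes of a path neglect the same labels, and a finite path neglects
exactly the labels enabled in its last state. In Example~\ref{ex:swap}, canonically annotated, $(ls)^\omega$ neglects nothing and
$(lss)^\omega$ neglects $a$.

Call $B$ \emph{proper} if it includes $\Rec$ and $\Lab\setminus\Act$. Only proper sets serve as completeness
criteria, with $B\cap\Act$ as the blocking actions. The others are needed for the coinductive characterisation, like the
sigjustness of \cite[Section~12]{vG19}.

\paragraph{Stationary languages}
The heir of $i$ is \emph{stationary} if $h(i)$ is the position $i$, of length one. A language is
\emph{stationary} if all its heirs are. The \emph{static version} of a language is obtained by erasing all other
heirs from the annotation; it has the same LTS.

In a stationary language $p/u$ is either $p$ or undefined. Say that $u$ \emph{affects} $p$ if it moves $p$ or
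$p/u$ is undefined. Then $\sigma\leadsto_u\sigma'$ iff $\sigma'=\sigma$, this skeleton is enabled before and after $u$,
and $u$ affects none of its leaves.

\begin{proposition}\label{pr:LTSC}
In a stationary language let $t\aconc u$ iff $u$ is an indicator or $\sk(t)\leadsto_u\sk(t)$. This yields an LTSC.
For proper $B$, a path is $B$-just iff it is $(B\cap\Act)$-just by Definition~\ref{df:just}.
\end{proposition}
\begin{proof}
Threads are constant. So $\sk(t)$ has a thread along a path from $\source(t)$ iff nothing on that path interferes
with $t$. This gives the second claim. It also shows that the state $s$ in (2) enables a transition $u$ with
$\sk(u)=\sk(t)$. Any such $u$ moves a leaf of $\sk(t)$, which gives (1) and (2).
\end{proof}

\section{When the dynamic and static accounts agree}\label{sec:static}

The \emph{address} of a position in a term is the word of pairs (operator, argument) passed on the way to it
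from the root. If $i$ has an heir in a rule $r$, let $w(r,i)$ be the address of $h(i)$ in the target of $r$.

\begin{definition}
The \emph{heir graph} of a language has the pairs (operator, argument) as vertices. For each rule $r$ for $f$
and each $i$ with an heir in $r$, it has an edge from $(f,i)$ to each letter of $w(r,i)$. These edges are
\emph{stationary} if the heir is, and \emph{shifting} otherwise. The language is \emph{settling} if no infinite
walk in its heir graph has infinitely many shifting edges.
\end{definition}

For a finite graph this says that no shifting edge lies on a cycle. A language is certainly settling if each heir
is stationary or $\varepsilon$. That covers the usual rules for choice, parallel and sequential composition,
interrupt, hiding, priority and state operators. The language of Example~\ref{ex:swap} is not settling.

A \emph{loop extension} of a language adds operators, labels and rules, such that all new edges of the heir graph are
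stationary loops. Each language is a loop extension of itself.

\begin{theorem}\label{thm:static}
A language is settling iff in each of its loop extensions, for every $B$, the $B$-just paths are the same as
in the static version of that extension.
\end{theorem}
\begin{proof}
``Only if'': Loop extensions of a settling language are settling, so it suffices to treat the language itself.
Each thread in the static version is a thread. Conversely, let $(\sigma_n)$ be a thread along $P_0u_0P_1\cdots$.
We show that a tail of it is a thread in the static version.

Let $q_0$ be a leaf of $\sigma_0$, let $q_{n+1}:=q_n/u_n$, and let $\alpha_n$ be the address of $q_n$ in $P_n$.
The word $\alpha_{n+1}$ arises from $\alpha_n$ as follows: at each prefix $p$ of $q_n$ moved by $u_n$, the letter
$(f,i)$ found there is replaced by $w(r,i)$, where $r$ is the rule that $u_n$ applies at $p$. Call this replacement
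\emph{shifting} if the heir is not stationary. Any other replacement turns one letter into one letter, along a stationary edge.

Follow each letter of $\alpha_0$, and each letter produced by a shifting replacement, until it undergoes a
shifting replacement, if it ever does. This arranges the shifting replacements in a forest with finitely many
roots and finite branching. An infinite branch would give a walk with infinitely many shifting edges.
So by K\"onig's lemma the forest is finite. As $\sigma_0$ has finitely many leaves, from some $m$ onwards the
descendants of the nodes of $\sigma_n$ are computed from stationary heirs only. Then $(\sigma_n)_{n\geq m}$ is as required.

``If'': Let $v_0v_1\cdots$ be a walk with infinitely many shifting edges. Write $v_k=(f_k,i_k)$, and let the
$k$-th edge stem from the rule $r_k$. Obtain $T_k$ from the target of $r_k$ by writing $x_{i_k}$ at the heir of
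$i_k$ and a new constant $\nil$ for all other variable occurrences. Add a new constant $D$, new actions
$c,e_0,e_1,\dots$, and, for all $k$ and all arguments $j$ of all operators $g$, the rules
\[D\goto{c}\nil\qquad
\frac{x_j\goto{c}y_j}{g(\vec x)\goto{c}\nil}\qquad
f_k(\vec x)\goto{e_k}T_k\qquad
\frac{x_j\goto{e_k}y_j}{g(\vec x)\goto{e_k}g(\vec x[y_j/x_j])}\,.\]
All premises are necessary. In the third rule only $i_k$ has an heir, and in the fourth only $j$. This is a loop extension.

Let $P_0$ be $f_0$ with argument $i_0$ equal to $D$ and all others $\nil$. Suppose $P_k$ contains $D$ exactly once, at
an address containing $v_k$. Apply the third rule at such a letter and lift it to the root by the fourth.
This gives an $e_k$-transition to a process $P_{k+1}$ that contains $D$ exactly once, at an address containing $v_{k+1}$.
The only skeleton with label $c$ enabled in $P_k$ is the branch to $D$, labelled $c$ throughout.
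These skeletons form a thread, so the path $P_0P_1\cdots$ neglects $c$. In the static version it does not, because the position
of $D$ has no descendant whenever the $k$-th edge is shifting. So the two notions differ for $B=\Lab\setminus\{c\}$.
\end{proof}

By Theorem~\ref{thm:static} and Proposition~\ref{pr:LTSC}, justness in a settling language is given by a
concurrency relation. By Theorem~\ref{thm:fair} it is then also a notion of weak and of strong fairness.

\paragraph{CCS and its extensions}
The calculi of \cite[Section~5]{vG19} fit Definition~\ref{df:format}. Signal emissions and broadcast discards are
indicators, and negative premises become conditions $\varphi$. Declare a premise necessary unless it is labelled
by a broadcast receipt or discard, and make all variable occurrences in the targets of action rules heirs.
The heirs of the \emph{static} operators (parallel composition, restriction and relabelling) are stationary, and
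all others are $\varepsilon$. The latter make $d$ and $e$ concurrent in $c+(d\,|\,e)$, as the dynamic relation of
\cite{vG19} does; the static version does not.

\begin{proposition}\label{pr:CCS}
For these calculi and proper $B$, Definition~\ref{df:threadjust} yields the $(B\cap\Act)$-justness of \cite{vG19}.
\end{proposition}
\begin{proof}
The calculi are settling, so we may work in the static version. Call a position of a process a \emph{component}
if the operators above it are static and the one at it is not. Let $t\in\Tr^\bullet$ and $u\in\Tr^\circ$ have the same
source. Each leaf $p$ of $\sk(t)$ is the position of a prefixing or signalling operator, so it has a unique component
$c(p)$ among its prefixes. The sets $\npc(t)$ and $\afc(u)$ of \cite[Section~7.2]{vG19} consist of the addresses of
these $c(p)$, and of the components moved by $u$, respectively.

If $u$ moves $c(p)$, then $p=c(p)$ or $p$ has no descendant. If not, $p$ is unmoved and is its own descendant.
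Hence $u$ affects no leaf of $\sk(t)$ iff $\npc(t)\cap\afc(u)=\emptyset$. In that case $\target(u)$ enables a
transition with the same necessary synchrons as $t$ \cite[Lemma~10 and Proposition~8]{vG19}, and so with the same
skeleton and the same $\npc$. By induction, $\sk(t)$ has a thread along a path from $\source(t)$ iff that path does
not affect $\npc(t)$. Thus we obtain the justness derived from $\npc$ and $\afc$, which is that of
\cite{vG19} by its Proposition~10 and Theorem~2.
\end{proof}

\section{Countably many heirs ensure feasibility}\label{sec:heirs}

A state may enable uncountably many skeletons, and a thread may sink ever deeper into the term. We therefore
schedule positions rather than transitions, much as \cite{vG23} schedules the places of a net. A position
enters the agenda only after its parent has been moved.

\begin{theorem}\label{thm:feasible}
If each rule has only countably many heirs, then $B$-justness is feasible for every proper $B$. Each finite path can be
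completed using non-blocking transitions only.
\end{theorem}
\begin{proof}
As a path neglects the same labels as its suffixes, it suffices to construct a $B$-just path from a given process $P_0$.
We place \emph{tokens} on positions of the current state, starting with one on $\varepsilon$. When a transition $u$ is
executed, each token passes to the descendant of its position, or disappears if there is none. In addition, a new token
is placed on $(pi)/u$ for every $p$ moved by $u$ and every $i$ for which this is defined. These positions $pi$ form,
together with $\varepsilon$, a countably branching tree. So there are countably many new tokens.

Each token is a job. To serve a token that still exists, say on position $z$, execute a non-blocking transition
that moves $z$, if the current state enables one. Otherwise do nothing. Let $\pi=P_0u_0P_1\cdots$ be the limit.
The token on $\varepsilon$ never disappears, so if $\pi$ is finite, its last state enables no non-blocking transition
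and $\pi$ is $B$-just.

Let $\pi$ be infinite, and suppose $(\sigma_n)_{n\geq k}$ is a thread along a suffix, with label outside $B$.
This label is an action, so $\sigma_k$ has a leaf $q_k$ labelled by an action. Put $q_{n+1}:=q_n/u_n$. Then $q_n$ is a
leaf of $\sigma_n$ with the same label, and $u_n$ does not move it. Write $q_n=z_nw_n$, where $z_n$ is the longest
prefix of $q_n$ that carries a token in $P_n$. We apply Lemma~\ref{lem:desc}(a).
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $u_n$ does not move $z_n$, then $q_{n+1}=(z_n/u_n)\,w_n$. So $|w_{n+1}|\leq|w_n|$.
\item If $u_n$ moves $z_n$, write $q_n=piw$, where $p$ is the longest moved prefix. Then $|w|<|w_n|$ and
  $q_{n+1}=((pi)/u_n)\,w$, and $(pi)/u_n$ carries a new token. So $|w_{n+1}|<|w_n|$.
\end{itemize}
Hence $|w_n|$ is eventually constant. From then on one fixed token sits on $z_n$, and $u_n$ never moves $z_n$.
This token is served in some later state $P_n$. A transition with skeleton $\sigma_n$ is enabled there, is
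non-blocking, and moves $q_n$ and hence $z_n$. So the transition $u_n$ executed by this service moves $z_n$, a contradiction.
\end{proof}

The theorem covers every GSOS language. It also covers sums over arbitrary index sets, since each of their rules has
a single heir. The bound is optimal. The interleaving of $\aleph_1$ copies of $\tau.\nil$, with heirs for all
arguments, has no just path when $\tau$ is non-blocking, as some copy is never moved; compare \cite[Section~5]{vG23}.

\begin{example}
It also matters that an argument has at most one heir. Let $x\goto{a}y$ imply $g(x)\goto{a}g(y\,|\,y)$, and suppose a
thread could follow either copy of $y$. Take $A$ as in Example~\ref{ex:swap}. Each step on a path from $g(A\,|\,A)$ moves
one occurrence of $A$. An unmoved occurrence gets two descendants, of which at most one is moved next. So every path
would neglect $a$.
\end{example}

\section{A coinductive characterisation}\label{sec:coinductive}

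Let $\pi=P_0u_0P_1\cdots$ be a path. An argument $i$ of the head operator of $P_0$ \emph{persists} on $\pi$ if the
positions $p^i_0:=i$ and $p^i_{n+1}:=p^i_n/u_n$ are all defined. The \emph{projection} $\pi_i$ then starts in
$P_0|_i$ and consists of the transitions $u_n|_{p^i_n}$ for those $n$ such that $u_n$ moves $p^i_n$.
By Lemma~\ref{lem:desc} it is a path, and for each $n$ the positions $p^i_n$ are pairwise incomparable.

A \emph{trigger} is a skeleton $\kappa$ of height one. It records a way of turning labels $\kappa(i)$ of finitely many
arguments into a label $\kappa(\varepsilon)$. If it has an open thread along $\pi$, its leaves persist on $\pi$.
The \emph{top} of a skeleton of positive height is the trigger formed by its root and the children of the root.

\begin{lemma}\label{lem:cut}
Let $\pi$ be a path and $\kappa$ a trigger with set of leaves $N$.
\begin{itemize}\setlength{\itemsep}{0pt}
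\item[(a)] If a skeleton $\sigma$ with top $\kappa$ has a thread along $\pi$, then $\kappa$ has an open thread along $\pi$,
  and $\sigma|_i$ has a thread along $\pi_i$ for each $i\in N$.
\item[(b)] If $\kappa$ has an open thread along $\pi$, and $\kappa(i)\in\ngl(\pi_i)$ for each $i\in N$, then
  $\kappa(\varepsilon)\in\ngl(\pi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $(\sigma_n)$ be the thread. By induction on $n$, each $p^i_n$ with $i\in N$ is a node of $\sigma_n$, and each leaf of
$\sigma_n$ extends exactly one of them. Let $\kappa_n$ be the restriction of $\sigma_n$ to the prefixes of these $p^i_n$.
Its leaves are the $p^i_n$. Every node of $\sigma_n$ is comparable with one of them, so the other nodes of $\kappa_n$ have
the same children as in $\sigma_n$. Hence $\kappa_n$ is offered in $P_n$, and $(\kappa_n)$ is an open thread.

The subtree $\sigma^i_n:=\sigma_n|_{p^i_n}$ is enabled in $P_n|_{p^i_n}$. The leaves of $\sigma_{n+1}$ that extend $p^i_{n+1}$
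are the descendants of the leaves of $\sigma_n$ that extend $p^i_n$. So Lemma~\ref{lem:desc}(a) gives
\[\tag{$*$}
\sigma^i_n\leadsto_v\sigma^i_{n+1}\ \text{ with } v=u_n|_{p^i_n}\ \text{ if $u_n$ moves $p^i_n$,}\qquad
\sigma^i_n=\sigma^i_{n+1}\ \text{ otherwise.}\]
Omitting the steps of the second kind yields a thread along $\pi_i$.

(b) Let $(\kappa_n)$ be the open thread. For each $i\in N$ choose a thread with label $\kappa(i)$ along a suffix of $\pi_i$.
As $N$ is finite, all these suffixes have begun by some time $m$. For $n\geq m$ the threads supply skeletons $\sigma^i_n$,
enabled in $P_n|_{p^i_n}$, that satisfy $(*)$. Graft $\sigma^i_n$ onto the leaf $p^i_n$ of $\kappa_n$, which has the same label.
The resulting skeleton $\sigma_n$ is supported by $P_n$ at every node, so it is enabled. By $(*)$ and
Lemma~\ref{lem:desc}(a), $\sigma_n\leadsto_{u_n}\sigma_{n+1}$.
\end{proof}

\begin{definition}\label{df:coinductive}
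\emph{Coinductive $B$-justness}, for $B\subseteq\Lab$, is the largest family of predicates on paths such that each
coinductively $B$-just path $\pi$ satisfies the following clauses.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $\pi$ is finite, all transitions enabled in its last state have labels in $B$.
\item There are sets $B_i$, one for each argument $i$ that persists on $\pi$, such that $\pi_i$ is coinductively $B_i$-just,
  and $\kappa(\varepsilon)\in B$ for every trigger $\kappa$ that has an open thread along $\pi$ and satisfies
  $\kappa(i)\in B_i$ at all its leaves $i$.
\item Each suffix of $\pi$ is coinductively $B$-just.
\end{enumerate}
\end{definition}

In a stationary language a trigger has an open thread iff its leaves persist and it is offered in every state.
The CCS parallel composition offers the triggers that pass on a label of either argument, and those that turn $c$ and $\bar c$
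into $\tau$. So Clause~2 asks that $B_1,B_2\subseteq B$, and that $\tau\in B$ or $B_1\cap\overline{B_2}=\emptyset$.
For restriction it asks that $B_1\subseteq B\cup L\cup\bar L$, and for relabelling that $B_1\subseteq f^{-1}(B)$.
These are the conditions of \cite{GH15,vG19}. For a priority operator it asks that $B$ contain each $a\in B_1$ for which no
state of $\pi_1$ enables an action of higher priority.

\begin{theorem}\label{thm:coinductive}
In every language, a path is $B$-just iff it is coinductively $B$-just.
\end{theorem}
\begin{proof}
``Only if'': $B$-justness satisfies Clauses~1 and~3 by the remarks after Definition~\ref{df:threadjust}.
It satisfies Clause~2 with $B_i:=\ngl(\pi_i)$, by Lemma~\ref{lem:cut}(b).

``If'': By Clause~3 it suffices to show that if $\sigma$ has a thread along a coinductively $B$-just path $\pi$, then
$\sigma(\varepsilon)\in B$. We use induction on the height of $\sigma$, for all $\pi$ and $B$ at once.
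If $\varepsilon$ is a leaf, then $\pi$ has no transitions, as each transition would move it. So Clause~1 applies.
Otherwise take sets $B_i$ as in Clause~2. By Lemma~\ref{lem:cut}(a), the top of $\sigma$ has an open thread along $\pi$,
and each $\sigma|_i$ has a thread along $\pi_i$. By induction $\sigma(i)\in B_i$. Hence $\sigma(\varepsilon)\in B$.
\end{proof}

\begin{example}
The theorem would fail if a rule could have infinitely many necessary premises. Take an operator with arguments $i\in\IN$ that
interleaves their $\tau$-steps and synchronises all of them on $a$, and let each argument be $\tau.a.\nil$.
The path that executes the $\tau$-steps one after the other never enables $a$, and neglects nothing.
Yet Clause~1 forces $a\in B_i$ for all $i$, and then Clause~2 forces $a\in B$.
\end{example}

\section{Abstract paths}\label{sec:abstract}

Let $\widehat\pi$ be obtained from a path $\pi$ by replacing each derivation by its source, label and target.
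Such a $\rho=\widehat\pi$ is an \emph{abstract path}, and $\pi$ is a \emph{concretisation} of it. As in \cite{vG19},
$\rho$ is \emph{$B$-just} if it has a $B$-just concretisation.

Coinductive $B$-justness of abstract paths is defined as in Definition~\ref{df:coinductive}. Clause~2 now asks for a
concretisation $\pi$ of $\rho$ and sets $B_i$ such that the abstract paths $\widehat{\pi_i}$ are coinductively $B_i$-just
and the condition on triggers holds for $\pi$. Each suffix and each projection may thus use a concretisation of its
own, and the problem is to merge them. We use either of two hypotheses.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(F)] Each process enables countably many skeletons, and for all $\sigma$ and $u$ there are finitely many $\sigma'$
  with $\sigma\leadsto_u\sigma'$.
\item[(S)] The language is stationary, and the indices that have an heir in some rule form a countable set $J$.
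\end{itemize}
The positions of $\sigma'$ are determined by $\sigma$ and $u$. So (F) holds when $\Lab$ is finite and all arities are countable,
and in particular for every GSOS language. Hypothesis (S) holds for the static version of any language with finite arities,
whatever its set of labels, also after adding arbitrary sums.

\begin{theorem}\label{thm:abstract}
Assume (F) or (S). For an abstract path $\rho$ the following are equivalent.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] $\rho$ is $B$-just.
\item[(ii)] $\rho$ is coinductively $B$-just.
\item[(iii)] For each suffix $\rho'$ of $\rho$, each $a\notin B$, and each finite set $\Sigma$ of skeletons with label $a$
  enabled in the first state of $\rho'$, there is a concretisation of $\rho'$ along which no member of $\Sigma$ has a thread.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): By Theorem~\ref{thm:coinductive}, the family of predicates in (i) satisfies the three clauses.

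(ii)$\Rightarrow$(iii): By Clause~3 we may take $\rho'=\rho$. We allow the members of $\Sigma$ to have different labels
outside $B$, and use induction on their maximal height, for all $\rho$ and $B$ at once. The case $\Sigma=\emptyset$ is trivial.
Otherwise $\rho$ has a transition, by Clause~1, so no skeleton of height zero has a thread along any concretisation.

Take $\pi$ and the $B_i$ from Clause~2. For each $\sigma\in\Sigma$ of positive height whose top has an open thread along $\pi$,
that clause provides an $i$ with $\sigma(i)\notin B_i$. Put $\sigma|_i$ in a set $\Sigma_i$. By induction, for each nonempty
$\Sigma_i$ there is a concretisation $\pi'_i$ of $\widehat{\pi_i}$ along which no member of $\Sigma_i$ has a thread.

In $\pi$, replace the subderivations that make up these $\pi_i$ by the corresponding ones of $\pi'_i$. They sit at incomparable
positions, and sources, labels and targets are preserved. So the result is a concretisation $\pi'$ of $\rho$.
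The descendant of a position depends only on the rules applied at its proper prefixes. Hence $\pi$ and $\pi'$ have the same
positions $p^j_n$, for all arguments $j$, and the same open threads of triggers, and the $\pi'_i$ are projections of $\pi'$.
By Lemma~\ref{lem:cut}(a), no member of $\Sigma$ has a thread along $\pi'$.

(iii)$\Rightarrow$(i): If $\rho$ is finite, then by (iii) its last state enables only labels in $B$, and any concretisation is $B$-just.
Let $\rho$ be infinite, with states $P_0,P_1,\dots$. We build a concretisation with an agenda, extending it by at least one transition
in each stage. Jobs with index $n$ are added once $P_n$ is reached. Below, $P_m$ is the current state when a job is served.

Under (F), the jobs are the pairs $(n,\sigma)$ where $\sigma$ is enabled in $P_n$ and has its label outside $B$. To serve one,
let $\Sigma$ consist of the last members of the threads of $\sigma$ along the path built from $P_n$ to $P_m$. This set is finite.
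Apply (iii) to $\Sigma$ and the suffix of $\rho$ from $P_m$. By K\"onig's lemma, the resulting concretisation has a finite prefix along which
no member of $\Sigma$ has a thread. Append this prefix. In the limit $\sigma$ has no thread from $P_n$, so the limit is $B$-just.

Under (S), let $c(p)$ be the longest prefix of $p$ in $J^*$. A transition affects $p$ iff it affects $c(p)$. Indeed, let $p\neq c(p)$.
If $c(p)$ is moved, then $p$ has no descendant, since its next index has no heir. If $c(p)$ is not moved, then neither is $p$, and
$p$ has a descendant iff $c(p)$ has one. Let $K(\sigma)$ be the set of all $c(p)$ with $p$ a leaf of $\sigma$.

The jobs are the pairs $(n,K)$ such that $K=K(\sigma)$ for some $\sigma$ that has its label outside $B$ and is enabled in all states from $P_n$ onwards.
There are countably many, as each $K$ is a finite subset of $J^*$. To serve one, apply (iii) to such a $\sigma$ and the suffix of $\rho$ from $P_m$.
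Since $\sigma$ stays enabled but has no thread, some transition of the resulting concretisation affects a member of $K$. Append a prefix
containing that transition. A thread from $P_n$ along the limit, with label outside $B$, would be constant, say with value $\sigma'$.
Then $(n,K(\sigma'))$ is a job, and serving it has affected a leaf of $\sigma'$, a contradiction.
\end{proof}

Condition (iii) concerns one label $a\notin B$ at a time. This gives a generalisation of \cite[Corollary~5]{vG19}.

\begin{corollary}
Assume (F) or (S). For each abstract path $\rho$ there is a least $B$ such that $\rho$ is $B$-just.\qed
\end{corollary}

Without a hypothesis such as (F) or (S), (ii) does not imply (i).

\begin{example}
For $\xi\in\{1,2\}^\IN$ let $k(\xi):=k$ if from some point on $\xi$ changes its value exactly once every $k$ steps, and $k(\xi):=0$
if there is no such $k$. Use the sequences $\xi$ as actions, besides $c$ and $\tau$. Take the canonically annotated De Simone
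language with constants $\nil$ and $D$, binary operators $f_n$ for $n\in\IN$, axioms $D\goto{\xi}\nil$, and rules
\[f_n(x_1,x_2)\goto{\tau}f_{n+1}(x_1,x_2)\qquad f_n(x_1,x_2)\goto{\tau}f_{n+1}(x_2,x_1)\qquad
\frac{x_{\xi(n)}\goto{\xi}y}{f_n(x_1,x_2)\goto{c}\nil}\]
where the last rule is present only if $k(\xi)\leq n$. Let $\rho$ be $f_0(D,D)\goto{\tau}f_1(D,D)\goto{\tau}\cdots$.

In any concretisation, the successive positions of one occurrence of $D$ form a sequence $\xi$. From time $k(\xi)$ onwards this gives a
thread with label $c$. So $\rho$ is not $\emptyset$-just.

For the suffix that starts in $f_n(D,D)$, choose a concretisation that swaps the arguments exactly once every $n+1$ steps. A trigger with an open
thread along it has a leaf label $\xi$ with $k(\xi)\leq n$. But $\xi$ must also follow the position of that leaf, so $k(\xi)=n+1$.
Hence there is no such trigger, and Clause~2 holds with $B=\emptyset$ and $B_1=B_2=\Lab$. So $\rho$ is coinductively $\emptyset$-just.
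\end{example}

\section{Conclusion}\label{sec:conclusion}

We have defined justness for a rule format that covers all GSOS languages, in agreement with \cite{vG19} on the calculi studied there.
For every GSOS language justness is feasible and has a coinductive characterisation, on concrete as well as abstract paths.
For settling languages it coincides with its static version, and is then given by a concurrency relation and by a collection of fairness tasks.
For transition systems of finite type we have characterised feasibility exactly.

Following subterms through a computation is an old idea from rewriting. Boudol and Castellani \cite{BC88} used residuals of proved
transitions for CCS, and Badouel and Darondeau \cite{BD95} for a simple format of operational specifications. Costa and Stirling \cite{CS84}
studied fairness for CCS in terms of the subprocesses that can act. The distinction between necessary and other premises, and the form of the
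coinductive definition, are adapted from \cite{GH15,vG19}.

Our relation $\leadsto$ induces a successor relation on transitions in the sense of \cite{GHW21}. There a path is unjust if some non-blocking
transition has successors along all finite prefixes of a suffix. Under (F), K\"onig's lemma makes this equivalent to our definition.
The format of \cite{GHW23} is incomparable with ours. It is confined to De Simone rules, but leaves the choice of successors largely free.
Such freedom is at odds with feasibility: if a state has two non-blocking loops, each without successors under itself but with both loops
as successors under the other, then no path is just.

We have no exact criterion for feasibility in LTSCs that are not of finite type, nor for all languages with uncountably many heirs.
Example~\ref{ex:cantor} shows that such a criterion for LTSCs cannot examine the demands of justness one at a time.
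We also leave open whether enabling preserving bisimilarity \cite{GHW21} is a congruence for the GSOS languages with heirs.

\end{document}
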